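# A short proof of the Azaïs–Wschebor formula for the density of the maximum of a Gaussian field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azaïs and Wschebor proved that the maximum of a nondegenerate $C^2$ Gaussian field on a compact manifold with boundary has a continuous density, given by an exact integral formula. We prove this theorem under its original hypotheses by averaging over a small ball around a maximizer. One dominated convergence argument gives both the formula and its continuity. The proof uses no Kac–Rice formula, area formula, Bulinskaya lemma or prior regularity theorem for the law of a Gaussian supremum.

## 1. Introduction

### The theorem

Let $I\subset\mathbb R^N$ be a compact smooth manifold of dimension $d\ge1$, possibly with boundary. The letter $S$ denotes one of its two *strata*, $I\setminus\partial I$ or $\partial I$. We write $k$ for the dimension of $S$, $\sigma$ for its volume measure, and $V_t\subset\mathbb R^N$ for its tangent space at $t$. When $k=0$, volume is counting measure and the empty determinant is $1$.

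For $f\in C^2(I)$, let $\nabla f$ be its gradient on $I$. Let $\nabla_Sf$ and $\nabla_S^2f$ be the gradient and Hessian of $f|_S$.

**Theorem** (Azaïs–Wschebor [5, Theorem 4.2]). *Let $X$ be a Gaussian field on $I$ with $C^2$ paths, not necessarily centered. Assume that*
$$
(X(s),X(t),\nabla X(t))\ \text{ is nondegenerate for all } s\ne t \text{ in } I. \tag{ND}
$$
*Let $M=\max_I X$ and $F(u)=\mathbb P(M\le u)$. Then $F\in C^1(\mathbb R)$, and $F'(u)=\sum_S q_S(u)$ for every $u$, where*
$$
q_S(u)=\int_S\mathbb E\Big[\,|\det\nabla_S^2X(t)|\,\mathbf 1_{\{M\le u\}}\ \Big|\ X(t)=u,\ \nabla_SX(t)=0\Big]\,p_t(u,0)\,\sigma(dt). \tag{1}
$$
*Here $p_t$ is the density of $(X(t),\nabla_SX(t))$ on $\mathbb R\times V_t$, and conditioning is defined by Gaussian regression.*

This is the main theorem of [5], and it contains Theorem 3.1 of that paper. Section 5 below rewrites (1) in the "second form" used there and deduces the paper's upper bound and asymptotics for $F'$.

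### Previous proofs

General regularity results for Gaussian suprema go back to Ylvisaker [13] and Tsirelson [12]. The case $d=1$ was studied in [4].

The original proof [5] uses Rice formulae for first and second moments, together with an estimate near the diagonal, to treat $C^\infty$ fields satisfying stronger nondegeneracy conditions. It obtains continuity from singular "helix processes" and an extension of Ylvisaker's theorem. It then reaches $C^2$ fields by approximation.

The simplest earlier route I know starts from the later argument of Azaïs and Wschebor [6, Theorem 3], which counts global maximizers; see also [7, Chapter 7]. To give the full theorem, that route needs four ingredients.

1. **A weighted Kac–Rice formula** [7, Theorem 6.4], [1]. Its proof uses the area formula, followed by a truncation and continuity argument to pass from almost every level to the level zero.
2. **Almost sure absence of degenerate critical points.** This is assumed in [6]. For $C^2$ paths it follows from the Bulinskaya-type lemma of Armentano, Azaïs and León [1].
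3. **Almost sure uniqueness of the maximizer of $X$.** This is also assumed in [6], and follows from [9, Lemma 2.6].
4. **A separate proof that (1) is continuous**, such as the one in [5]. Theorem 3 of [6] does not assert continuity.

Later work on the law of the maximum and the maximizer [11, 2, 3] also goes through Kac–Rice formulae.

### What is new

The contribution is a proof that needs none of ingredients 1–3 and obtains continuity from the same limit that gives the formula. Apart from calculus, basic measure theory and Gaussian regression, it uses only the finiteness of the moments of a Gaussian supremum.

Choose any maximizer $\tau$ of $X$, and approximate $g(M)$ by the average of $g(X(t))$ over the $\varepsilon$-ball around $\tau$. Fubini's theorem makes $t$ deterministic, so we can condition on the value and gradient at $t$. In the limit, $\tau$ lies within $\varepsilon$ of $t$ when the conditioned field is maximal at $t$ and the gradient lies in the image of the $\varepsilon$-ball under the Hessian. The volume of this ellipsoid produces the determinant.

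We integrate an indicator rather than a number of critical points, so domination is immediate. A degenerate Hessian just gives an ellipsoid of volume zero.

Some of the ideas are old. Reading the determinant as a volume of admissible gradients is the classical intuition behind Kac–Rice formulae; compare Skovgaard's density formula for minimum contrast estimators [10]. Working only with the global maximizer comes from [6]. Lemma 1 is an elementary substitute for Ylvisaker's theorem, proved by the familiar device of varying one Gaussian coordinate, as in [9, Lemma 2.6].

## 2. Standard facts

Fix a nonempty stratum $S$. Let $\|\cdot\|$ be a $C^2$ norm on $I$, and let $\omega_k$ be the volume of the unit ball of $\mathbb R^k$. Constants $C$ depend only on $I$, this norm and the law of $X$.

**Geometry.** For $t\in S$, projecting $s-t$ orthogonally onto $V_t$ gives a chart $s\mapsto x$ of $S$ near $t$. We call it the *tangent chart*. Its differential at $t$ is the identity, so $|s-t|=(1+o(1))|x|$ as $s\to t$.

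For $s,t\in S$ and $f\in C^2(I)$,
$$
\frac{\sigma\{r\in S:|r-s|\le\varepsilon\}}{\omega_k\varepsilon^k}\ \text{ is at most $C$, and tends to $1$ as }\varepsilon\to0, \tag{2}
$$
$$
|\nabla_Sf(s)-\nabla_Sf(t)|\le C\|f\|\,|s-t|. \tag{3}
$$
The limit is read off in the tangent chart at $s$. The two bounds follow by covering the compact manifold $\overline S$ with finitely many smooth bi-Lipschitz charts onto balls or half-balls.

**A maximizer.** Fix a Borel map $\tau:C^2(I)\to I$ such that $\tau(f)$ maximizes $f$. For example, take a space-filling curve $\gamma:[0,1]\to\mathbb R^N$ whose image contains $I$, and let $\theta(f)$ be the least maximizer of $f\circ\gamma$ on $\gamma^{-1}(I)$. The sets $\{\theta\le c\}$ are closed, so $\tau=\gamma\circ\theta$ is Borel. Note that $\tau(f)\in S$ implies $\nabla_Sf(\tau(f))=0$.

**Regression.** Fernique's theorem [8] says that if $(\xi_i)$ is a countable jointly Gaussian family with $\sup_i|\xi_i|<\infty$ almost surely, then this supremum has finite moments of all orders. In particular, $\mathbb E\|X\|^m<\infty$ for all $m\ge0$.

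The covariance of $(X(t),\nabla X(t))$ is therefore continuous in $t$. By (ND) and compactness of $I$, its eigenvalues are bounded away from zero. The same then holds for the covariance $\Sigma_t$ of its orthogonal projection
$$
J_t=(X(t),\nabla_SX(t)),\qquad t\in S.
$$
Hence $p_t\le C$.

Define a deterministic linear map $L_t:\mathbb R\times V_t\to C^2(I)$ and a random function $R_t$ by
$$
L_ty=\mathbb E\big[\langle J_t-\mathbb EJ_t,\ \Sigma_t^{-1}y\rangle\,X\big],\qquad R_t=X-L_tJ_t .
$$
The field $R_t$ is uncorrelated with $J_t$, hence independent of it. The regression version of $X$ given $J_t=(u,v)$ is thus
$$
X_{t,u,v}=R_t+L_t(u,v).
$$
It satisfies $X_{t,u,v}(t)=u$ and $\nabla_SX_{t,u,v}(t)=v$. In a local frame of $V_t$ it depends continuously on $(t,u,v,X)$, so the integrands below are measurable. By Cauchy–Schwarz, $\|L_ty\|\le C|y|$, and therefore
$$
\|X_{t,u,v}\|\le C\,(\|X\|+|u|+|v|). \tag{4}
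$$

## 3. Two lemmas

Call $f\in C^2(I)$ *regular at* $t\in S$ if:

- **(a)** either $t$ does not maximize $f$ on $I$, or it is the only maximizer;
- **(b)** in the case $S=\partial I$, the full gradient $\nabla f(t)$ is nonzero.

No condition is placed on the Hessian.

**Lemma 1.** *For each $t\in S$ and $u\in\mathbb R$, the field $Y=X_{t,u,0}$ is almost surely regular at $t$.*

*Proof.* Fix $s\in I\setminus\{t\}$. By (ND), $Y(s)$ has positive variance. Regress on it to write $Y=W+Y(s)\,c$, where $W$ is independent of $Y(s)$ and $c$ is a deterministic continuous function with $c(s)=1$.

Let $K$ be a compact neighborhood of $s$ in $I$ on which $c>0$. Given $W$, the function $x\mapsto\max_K(W+xc)$ is strictly increasing, so it equals $u$ for at most one $x$. Hence $\mathbb P(\max_KY=u)=0$.

Countably many such sets $K$ cover $I\setminus\{t\}$. If (a) fails, then $\max_KY=Y(t)=u$ for one of them. So (a) holds almost surely.

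If $S=\partial I$, the normal derivative of $Y$ at $t$ is Gaussian, with positive variance by (ND). This gives (b). ∎

The second lemma is deterministic. For $t\in S$ and $\varepsilon>0$, put
$$
\chi_\varepsilon(t,f)=\mathbf 1\{\tau(f)\in S,\ |\tau(f)-t|\le\varepsilon\}.
$$

**Lemma 2.** *Let $f$ be regular at $t\in S$, and let $z\in V_t$. Suppose that $f_n\to f$ in $C^2(I)$ and $\nabla_Sf_n(t)=\varepsilon_nz$, where $0<\varepsilon_n\to0$. Put*
$$
H=\nabla_S^2f(t),\qquad D=\{Hy:\ y\in V_t,\ |y|\le1\}.
$$
*If $z$ is not on the boundary of $D$ in $V_t$, then*
$$
\chi_{\varepsilon_n}(t,f_n)\longrightarrow\mathbf 1\{\max\nolimits_I f\le f(t)\}\ \mathbf 1\{z\in D\}.
$$

*Proof.* Every limit point of $\tau_n=\tau(f_n)$ maximizes $f$. If $t$ is not a maximizer, then $\tau_n$ eventually stays away from $t$, and the limit is $0$.

Suppose now that $t$ is a maximizer. Then $\tau_n\to t$ by (a). Moreover, $\tau_n\in S$ for large $n$. This is clear if $S$ is the interior. If $S=\partial I$, then $\nabla f_n(\tau_n)\to\nabla f(t)\ne0$ by (b), so $\tau_n$ cannot be an interior maximizer.

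Let $x_n\to0$ be the coordinate of $\tau_n$ in the tangent chart at $t$, and let $\tilde f_n$ be $f_n|_S$ written in that chart. Since $\nabla\tilde f_n(x_n)=0$ and $\nabla\tilde f_n(0)=\varepsilon_nz$,
$$
\varepsilon_nz=-H_nx_n,\qquad\text{where}\quad H_n=\int_0^1\nabla^2\tilde f_n(\lambda x_n)\,d\lambda\longrightarrow H. \tag{5}
$$

If $\chi_{\varepsilon_n}(t,f_n)=1$ infinitely often, then $-x_n/\varepsilon_n$ has a limit point $y$ with $|y|\le1$, and (5) gives $z=Hy\in D$. So the limit is $0$ when $z\notin D$.

If $z$ is interior to $D$, then $H$ is invertible and $|H^{-1}z|<1$. By (5), $|\tau_n-t|/\varepsilon_n\to|H^{-1}z|$, so the limit is $1$. ∎

## 4. Proof of the theorem

**Step 1: average around the maximizer.** Let $g:\mathbb R\to\mathbb R$ be continuous with compact support. By (2), continuity of the paths and bounded convergence,
$$
\mathbb E\big[g(M)\mathbf 1_{\{\tau(X)\in S\}}\big]
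=\lim_{\varepsilon\to0}\ \frac1{\omega_k\varepsilon^k}\,\mathbb E\int_Sg(X(t))\,\chi_\varepsilon(t,X)\,\sigma(dt).
$$
Exchange the expectation and the integral, condition on $J_t=(u,v)$, and substitute $v=\varepsilon z$. The factor $\varepsilon^k$ cancels, and we obtain
$$
\mathbb E\big[g(M)\mathbf 1_{\{\tau(X)\in S\}}\big]=\lim_{\varepsilon\to0}\int_{\mathbb R}g(u)\,Q_\varepsilon(u)\,du, \tag{6}
$$
where
$$
Q_\varepsilon(u)=\frac1{\omega_k}\int_S\mathbb E\int_{V_t}\chi_\varepsilon(t,X_{t,u,\varepsilon z})\,p_t(u,\varepsilon z)\,dz\ \sigma(dt). \tag{7}
$$

**Step 2: dominate.** Suppose the integrand in (7) is nonzero. Then $\nabla_SX_{t,u,\varepsilon z}$ equals $\varepsilon z$ at $t$ and vanishes at a point of $S$ within distance $\varepsilon$ of $t$. By (3) and (4), there is a constant $C_0$ such that
$$
|z|\le C_0\,(\|X\|+|u|+\varepsilon|z|).
$$
Thus, for $\varepsilon\le1/(2C_0)$ and $|u|\le A$, the integrand is at most
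$$
C\,\mathbf 1\{|z|\le2C_0(\|X\|+A)\}.
$$
This bound is integrable, because $\mathbb E\|X\|^k<\infty$ and $\sigma(S)<\infty$. In particular, $Q_\varepsilon$ is bounded on compact sets, uniformly for small $\varepsilon$.

**Step 3: pass to the limit.** We claim that
$$
Q_{\varepsilon_n}(u_n)\to q_S(u)\qquad\text{whenever }\varepsilon_n\to0\text{ and }u_n\to u. \tag{8}
$$
Fix $t\in S$. By Lemma 1, $f=X_{t,u,0}$ is almost surely regular at $t$. For every $z$, the functions $f_n=X_{t,u_n,\varepsilon_nz}$ converge to $f$ in $C^2(I)$ and satisfy $\nabla_Sf_n(t)=\varepsilon_nz$.

The set $D$ of Lemma 2 is an ellipsoid, possibly flat. Its boundary is Lebesgue null and its volume is $\omega_k|\det\nabla_S^2f(t)|$. By Lemma 2, for almost every $z$ the integrand of $Q_{\varepsilon_n}(u_n)$ tends to
$$
\mathbf 1\{\max\nolimits_I X_{t,u,0}\le u\}\ \mathbf 1\{z\in D\}\ p_t(u,0).
$$
Step 2 and dominated convergence now give
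$$
Q_{\varepsilon_n}(u_n)\to\int_S\mathbb E\Big[|\det\nabla_S^2X_{t,u,0}(t)|\ \mathbf 1\{\max\nolimits_I X_{t,u,0}\le u\}\Big]\,p_t(u,0)\,\sigma(dt).
$$
The right side is finite and is $q_S(u)$ by definition. This proves (8).

**Step 4: conclude.** Taking $u_n=u$ in (8) shows that $Q_\varepsilon\to q_S$ pointwise. By (6) and the bound in Step 2,
$$
\mathbb E\big[g(M)\mathbf 1_{\{\tau(X)\in S\}}\big]=\int_{\mathbb R} g(u)\,q_S(u)\,du .
$$
Summing over the strata shows that $\sum_Sq_S$ is a density of $M$.

Finally, let $u_n\to u$. By pointwise convergence we can choose $\varepsilon_n\le1/n$ with $|Q_{\varepsilon_n}(u_n)-q_S(u_n)|\le1/n$. Then (8) gives $q_S(u_n)\to q_S(u)$. So the density is continuous, $F$ is $C^1$, and $F'=\sum_Sq_S$ everywhere. ∎

## 5. The second form, the upper bound and the asymptotics

**The second form.** Put $a_t=L_t(1,0)$ and $B_t=1-a_t$, so that $X_{t,u,0}-u=R_t-uB_t$. This function vanishes at $t$. If it is nonpositive on $I$, its Hessian along $S$ at $t$ is negative semidefinite. The theorem therefore reads
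$$
F'(u)=\sum_S(-1)^k\int_S\mathbb E\Big[\det\big(\nabla_S^2R_t(t)-u\nabla_S^2B_t(t)\big)\,\mathbf 1\{R_t\le uB_t\text{ on }I\}\Big]\,p_t(u,0)\,\sigma(dt).
$$
This is formula (25) of [5], where $R_t$ and $B_t$ are written $\underline X^t$ and $\underline\beta^t$. The event $A_u(X^t,\beta^t)$ used there is our event $\{R_t\le uB_t\text{ on }I\}$, with both sides of the inequality divided by a positive factor $n(t,s)$ at each $s\ne t$.

**The upper bound.** By the same observation, replacing $\mathbf 1_{\{M\le u\}}$ in (1) by the indicator that $\nabla_S^2X(t)$ is negative definite can only increase the integrand. This gives inequality (9) of [5] for every $u$.

**Corollary** ([5, Corollary 5.1]). *Assume in addition that $\mathbb EX(t)=0$ and $\operatorname{Var}X(t)=1$ for all $t$. Let $\Lambda(t)=\operatorname{Var}\nabla X(t)$. Then, as $u\to+\infty$,*
$$
F'(u)\sim\frac{u^de^{-u^2/2}}{(2\pi)^{(d+1)/2}}\int_I\sqrt{\det\Lambda(t)}\ \sigma(dt).
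$$

*Proof.* Differentiating $\mathbb EX(t)^2=1$ shows that $X(t)$ and $\nabla X(t)$ are independent. Hence $a_t(s)=\mathbb E[X(s)X(t)]$ and $p_t(u,0)=e^{-u^2/2}p_t(0,0)$. By (4), for $u\ge1$,
$$
u^{-k}\,|\det\nabla_S^2X_{t,u,0}(t)|\le C(1+\|X\|)^k. \tag{9}
$$
The boundary term is therefore $O(u^{d-1}e^{-u^2/2})$.

Let $t$ be interior. Then $p_t(0,0)=(2\pi)^{-(d+1)/2}(\det\Lambda(t))^{-1/2}$. A second differentiation gives $\nabla^2a_t(t)=-\Lambda(t)$. By (ND), $a_t(s)<1=a_t(t)$ for $s\ne t$, so $a_t$ is regular at $t$.

For $u_n\to\infty$, the functions $f_n=X_{t,u_n,0}/u_n=a_t+R_t/u_n$ converge to $a_t$ in $C^2(I)$ and have zero gradient at $t$. Equation (5), with $z=0$ and $H=-\Lambda(t)$ invertible, forces $\tau(f_n)=t$ for large $n$. Thus the indicator in (1) tends to $1$, while the left side of (9) tends to $\det\Lambda(t)$. Dominated convergence, justified by (9), finishes the proof. ∎
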